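\documentclass[12pt,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\nb}{\bar n}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Leading-power light-cone sum rule and end-point logarithm\\
for the semileptonic decay $\Lambda_b\to p\ell\bar\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Lambda_b\to p$ form factor is studied at large proton energy $E$. Existing
light-cone sum rules give a soft term of order $1/E^3$, while the leading $1/E^2$
term is regarded as a separate hard contribution that factorizes without end-point
divergences. We show that this separation fails at two loops in perturbation theory
with any nonzero light-quark mass. The leading-twist distribution amplitudes of both
baryons vanish only linearly when the two spectator momentum fractions are small,
and the complete $O(\alpha_s^2)$ coefficients are obtained in closed form. The
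factorization formula therefore diverges. Removing the divergence leaves a relative
correction $(\alpha_s^2/27)\ln E$, which is calculated together with its subtraction
constant. We also derive the leading-power term of the sum rule. It is of order
$\alpha_s^2/E^2$, is independent of the auxiliary vector in the $\Lambda_b$ current,
and at $q^2=0$ comes entirely from the end point. At the physical $b$ mass the
end-point effects are estimated to be about one percent.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The decay $\Lambda_b\to p\ell\bar\nu$ has become one of the exclusive channels used
to measure $|V_{ub}|$ \cite{LHCb}. Its form factors are computed on the lattice at
small and moderate recoil \cite{lattice}. At large recoil the main continuum tools
are light-cone sum rules (LCSR) and QCD factorization. Both express the form factors
through baryon distribution amplitudes (DAs), and both depend on how fast the DAs
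vanish when the spectator quarks carry little light-cone momentum.

Huang and Wang \cite{HW} derived LCSR for this decay in terms of nucleon DAs, at
tree level, in full QCD and in the heavy quark effective theory (HQET). Their
heavy-quark limit corresponds to $f_1(0)\sim1/m_b^3$, and they left hard gluon
exchange as the missing part of the description. The method was refined in
Ref.~\cite{KKMW}. At large proton energy $E$ all form factors reduce to one function
$\xi(E)$, for which the sum rules give $\xi\sim1/E^3$ \cite{sym}. Sum rules with
$\Lambda_b$ DAs are now known at order $\alpha_s$ \cite{WS,Lu,ZH}, and the recent
$\Lambda_b\to p$ calculation \cite{ZH} finds the same power. W.~Wang \cite{Wang}
showed that the exchange of two hard-collinear gluons gives $\xi\sim\alpha_s^2/E^2$,
and that the lowest-order convolution with conventional DAs converges. The accepted
picture is thus a factorizable leading term plus a power-suppressed soft term, in
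contrast to $B\to\pi$.

For the nucleon electromagnetic form factor the analogous picture is known to be
incomplete. Two soft massive spectators produce a logarithm that is not of
renormalization group origin \cite{DM}. Kivel and Vanderhaeghen formulated this
mechanism in soft-collinear effective theory \cite{KV}. The work closest to ours is
by Kivel \cite{Kivel}. He computed the tree-level jet function and the free
two-quark soft function, and inferred from a sample two-loop diagram that the
nucleon DA can vanish linearly at the end point. The mechanism, and its connection
with chiral symmetry breaking, are taken from these papers.

Here we establish the effect for the heavy-to-light transition and calculate it.
Summing all graphs of order $\alpha_s^2$, we find a linear end-point term in the
$\Lambda_b$ DA, Eq.~(\ref{tailL}), and the complete linear term in the proton DA
that enters the decay, Eq.~(\ref{tailN}). The factorization formula is then
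divergent at order $\alpha_s^4$, and Eq.~(\ref{sub}) removes this divergence.
Finally we obtain the term of the LCSR that dominates in the heavy-quark limit,
Eq.~(\ref{SR}). It is larger by one power of $E$ than the terms kept in
Refs.~\cite{HW,KKMW}.

Section~\ref{sec21} fixes the notation and recalls the lowest-order results. The
end-point terms are derived in Sec.~\ref{sec22}, the logarithm in Sec.~\ref{sec23}
and the sum rule in Sec.~\ref{sec24}. Numerical estimates and the decay distribution
follow in Secs.~\ref{sec3} and \ref{sec4}, and Sec.~\ref{sec5} concludes. The tree
amplitude used throughout is derived in the Appendix.

\section{$\Lambda_b\to p\ell\bar\nu$ form factor at large recoil}

\subsection{Lowest-order results}\label{sec21}

\subsubsection{the soft term}

Let $n^2=\nb^2=0$, $n\cdot\nb=2$, $k^+=n\cdot k$ and $k^-=\nb\cdot k$. The
$\Lambda_b$ velocity is $v=(n+\nb)/2$, the proton momentum is $p\simeq En$, and
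$P\equiv p^-=2E$. Up to power corrections \cite{sym,Wang},
\begin{equation}
\langle p|\bar u\,\Gamma h_v|\Lambda_b\rangle=\xi(E)\,\bar N\Gamma u_\Lambda .
\end{equation}
Apart from hard matching coefficients $1+O(\alpha_s)$, the usual form factors are
$f_1=g_1=\xi$.

It is convenient to use explicit spinors. Put $\Pi=\slashed{\nb}\slashed n/4$. Let
$w_\up,w_\dn$ satisfy $\Pi w=w$ and $w^\dagger w=1$, where the arrow is the spin
along the proton momentum. The collinear spinors are
$N_\sigma=\sqrt P\,\gamma^0w_\sigma$. We choose the phases so that
$w_\dn^TC\gamma_5\slashed n\,w_\up=2$, which implies
$N_\dn^TC\gamma_5\slashed z\,N_\up=2p\cdot z$. On the span of $w_\up,w_\dn$ the two
transverse Dirac matrices act as $i$ times the spin-flipping Pauli matrices. Hence
\begin{equation}\label{flip}
(\gamma_\perp^\mu\otimes\gamma_{\perp\mu})\,w_\up\otimes w_\dn=2\,w_\dn\otimes w_\up ,
\end{equation}
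and likewise with $\up\leftrightarrow\dn$ or $w\to N$. Parallel spins are
annihilated.

The leading-twist $\Lambda_b$ DA, called $\psi_2$ in Ref.~\cite{BBG}, is defined by
\begin{eqnarray}\label{defL}
&&\langle0|\epsilon_{ijk}\,\Pi u^i(t_1n)\otimes\Pi d^j(t_2n)\otimes h_v^k(0)|\Lambda_b\rangle
\nonumber\\
&&\quad=\frac{f_\Lambda}{4}\int d^2\omega\,e^{-i(t_1\omega_1+t_2\omega_2)}\,
\psi(\omega_1,\omega_2)\,(w_\dn\otimes w_\up-w_\up\otimes w_\dn)\otimes u_\Lambda .
\end{eqnarray}
Wilson lines are implied, $d^2\omega=d\omega_1d\omega_2$, and $\psi$ is symmetric
and normalized to one.

For the proton the fields lie along $\nb$, and $f_N\varphi=V_1-A_1$ is the twist-3
DA \cite{BFMS}. We need the component of a spin-up proton in which the active $u$
quark, with momentum fraction $x_3$, has spin up. Let $x_1$ and $x_2$ be the
fractions of the spin-down and spin-up spectators. In momentum space this component
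of $\langle0|\epsilon_{ijk}u^i\otimes d^j\otimes u^k|p_\up\rangle$ is
\begin{equation}\label{defN}
\frac{f_N}{4}\left(B_1\,N_\dn\otimes N_\up-B_2\,N_\up\otimes N_\dn\right)\otimes N_\up ,
\end{equation}
with $B_1=\varphi(x_3,x_1,x_2)$ and $B_2=B_1+\varphi(x_2,x_1,x_3)$. Only the
isoscalar combination
\begin{equation}
\Phi(x_1,x_2,x_3)=B_1+B_2=2\varphi(x_3,x_1,x_2)+\varphi(x_2,x_1,x_3)
\end{equation}
will appear. We write $\omega=\omega_1+\omega_2$, $x=x_1+x_2$ and
$\mathcal Dx=dx_1dx_2$.

The $\Lambda_b$ is interpolated by
\begin{equation}
\eta=\epsilon_{ijk}(u^{iT}C\gamma_5\slashed z\,d^j)\,h_v^k,\qquad
\langle0|\eta|\Lambda_b\rangle=f_\Lambda\,z\cdot v\;u_\Lambda ,
\end{equation}
where $z$ is an arbitrary vector. The pair $u^TC\slashed z\,d$ of Ref.~\cite{HW} has
isospin one, so we take the isoscalar pair, as in the axial-vector current of
Ref.~\cite{KKMW}. The correlation function is
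\begin{equation}\label{corr}
i\int d^4y\,e^{-i\varepsilon v\cdot y}\langle p|T\{\bar u\Gamma h_v(0)\,\bar\eta(y)\}|0\rangle
=\int\frac{ds\,\rho(s)}{s-\varepsilon}\;\bar N\Gamma\frac{1+\slashed v}{2}+\cdots ,
\end{equation}
where the dots denote other Dirac structures. The Borel transformation and the usual
duality assumption give
\begin{equation}\label{borel}
f_\Lambda\,z\cdot v\;\xi(E)\,e^{-\bar\Lambda/\tau}=\int_0^{s_0}ds\,\rho(s)\,e^{-s/\tau},
\end{equation}
with $\bar\Lambda=m_{\Lambda_b}-m_b$. In the heavy-quark limit $E$ grows while $s_0$
and $\tau$ stay fixed. Contracting the heavy-quark fields and using
Eq.~(\ref{defN}), one finds the tree-level twist-3 density
\begin{equation}\label{rho0}
\rho_0(s)=\frac{z^+}{2}\,Ef_N\int\mathcal Dx\;\Phi\;\delta(s-xE).
\end{equation}
Conventional DAs behave as $\Phi\propto x_1x_2$ for $x\to0$. Then
$\rho_0\propto s^3/E^3$, which is the known scaling of the soft term.

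\subsubsection{the hard term}

Consider two soft on-shell quarks with spinors $q_i$ and plus momenta $\omega_i$,
and three outgoing collinear quarks with spinors $\bar u_i$, minus momenta $x_iP$
and spins $\dn\up\up$. Between color singlets, the tree amplitude of the current
$\bar u\Gamma h_v$ is
\begin{equation}\label{amp}
A=-\frac{16g^4}{9P^3}\left[\frac{a_1}{\omega_1\omega^2}+\frac{a_2}{\omega_2\omega^2}\right]
(\bar u_1\gamma_\perp^\mu\Pi q_1)(\bar u_2\gamma_{\perp\mu}\Pi q_2)(\bar u_3\Gamma h_v),
\end{equation}
up to relative corrections of order $1/P$, where
\begin{equation}
a_i=\frac1{x_ix^2}-\frac1{2x_1x_2(1-x_2)} .
\end{equation}
The dependence on $x_i$ and $\omega_i$ agrees with that of $J_a^{\rm u}+J_b^{\rm u}$
in Eqs.~(30) and (31) of Ref.~\cite{Kivel}. We rederive it in the Appendix because
we need its sign and its eikonal limit. Define
\begin{eqnarray}
R&=&\int\frac{d^2\omega\,\psi}{\omega_1\omega_2\omega},\qquad
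I_i=\int\mathcal Dx\,\Phi\,a_i,\nonumber\\
I&=&I_1+I_2=\int\frac{\mathcal Dx\;\Phi}{x_1x_2}\left(\frac1x-\frac1{1-x_2}\right).
\label{mom}
\end{eqnarray}

Now insert Eqs.~(\ref{defL}) and (\ref{defN}) into Eq.~(\ref{amp}). The color
projectors give $1/6$, the normalizations give $f_Nf_\Lambda/16$, and
Eq.~(\ref{flip}) gives $-2P\,\Phi\psi$. Since $\psi$ is symmetric, each
$1/(\omega_i\omega^2)$ integrates to $R/2$. The result is the factorization formula
of Ref.~\cite{Wang}, written for the proton:
\begin{equation}\label{LO}
\xi(E)=\frac{2\pi^2\alpha_s^2}{27}\,\frac{f_Nf_\Lambda}{E^2}\;R\,I .
\end{equation}
Both moments converge if $\psi\propto\omega_1\omega_2$ and $\Phi\propto x_1x_2x_3$
near the boundaries.

\subsection{Distribution amplitudes at the end point}\label{sec22}

A factorization formula must hold whatever the long-distance dynamics, so it can be
tested where that dynamics is calculable. Following Refs.~\cite{DM,Kivel,BF}, we
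give the light quarks a common mass $m>0$ and count it as a soft scale $\Lambda$.
Each baryon is replaced by a superposition of three on-shell quarks with the same
quantum numbers. The superposition is arbitrary, except that the momenta are bounded
and the lowest-order DAs vanish near the boundaries. The DAs are renormalized in the
$\overline{\rm MS}$ scheme. Moments that multiply an $O(\alpha_s^2)$ correction below
are the lowest-order ones.

\subsubsection{the $\Lambda_b$ baryon}

Let $k_i'$ be the incoming light-quark momenta, $k_i$ the momenta entering the
operator (\ref{defL}), $k=k_1+k_2$ and $k'=k_1'+k_2'$. We work in the gauge
$n\cdot A=0$ and in the corner $\omega<\min(\omega_1',\omega_2')$.

To reach this corner each light quark must lose plus momentum, and the heavy quark
must receive it. All three lines must therefore be connected, so $\psi$ vanishes
there at orders $\alpha_s^0$ and $\alpha_s$. At order $\alpha_s^2$ the only graphs
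are the connected three-quark trees, closed by the operator.

The integrals over $k_1^-$ and $k_2^-$ can be done exactly. Apart from the two lines
$k_i$, the gluon and heavy-quark lines carry $k_i'-k_i$ or $k'-k$, and the
light-quark lines carry $k'-k_i$ or $k-k_i'$. The first three of these momenta have
a positive plus component and the last has a negative one. Each of their
denominators thus has the form
\begin{equation}\label{den}
-c_1k_1^--c_2k_2^-+c_0+i0,\qquad c_1,c_2\geq0 .
\end{equation}
The only poles in the lower half-planes are those of the lines $k_i$. The arcs
vanish: the projected propagators $\Pi(\slashed k_i+m)/(k_i^2-m^2)$ and the last
heavy-quark propagator each fall as $1/k_i^-$, and the other propagators are bounded.
The three-gluon graph has zero color factor. Both quarks are thus put on shell, with
\begin{equation}\label{ps}
k_i^-=\ell_i\equiv\frac{m^2+\mathbf k_{i\perp}^2}{\omega_i},\qquad
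\int\frac{d^2k_{i\perp}}{16\pi^3\omega_i}
=\frac1{16\pi^2}\int_{m^2/\omega_i}^\infty d\ell_i\int\frac{d\phi_i}{2\pi}.
\end{equation}
The integrand is $\Pi u(k_1)\otimes\Pi u(k_2)$ times the on-shell tree amplitude
$\langle k_1k_2|Y_n^\dagger h_v(0)|k_1'k_2'h\rangle$, summed over spins. Here $Y_n$
is the Wilson line along $n$, equal to one in the present gauge. This amplitude is
gauge invariant.

Now scale $\omega_i\to\lambda\omega_i$ at fixed $\mathbf k_{i\perp}$, so that
$\ell_i\to\ell_i/\lambda$. A denominator that contains $\mathbf k_{i\perp}$ has
$c_i>0$, and $c_0$ is at most quadratic in the transverse momenta. Because $m>0$,
each denominator equals $-\lambda^{-1}(c_1\ell_1+c_2\ell_2)[1+O(\lambda)]$
uniformly in $\mathbf k_{i\perp}$. We may therefore expand in $\lambda$ under the
dimensionally regularized integrals.

For small $\lambda$ the outgoing quarks are energetic and move along $n$. The
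amplitude is then Eq.~(\ref{amp}) with the active quark replaced by the Wilson line.
As shown in the Appendix, this replaces $a_i/P^3$ by $1/(\ell_i\ell^2)$, where
$\ell=\ell_1+\ell_2$. The spin sum on each line gives
\begin{equation}
\Pi(\slashed k_i+m)\gamma_\perp^\mu\Pi=(\slashed k_{i\perp}+m)\gamma_\perp^\mu\Pi .
\end{equation}
The rest of the leading integrand is independent of the azimuths $\phi_i$, so only
the term $m^2$ survives. By Eq.~(\ref{flip}) the spin singlet is multiplied by $-2$.
Averaging $1/(\omega_i'\omega'^2)$ over the incoming state gives $R/2$. We obtain
\begin{equation}\label{preL}
\psi\simeq\frac{32}{9}\,\frac{g^4m^2}{(16\pi^2)^2}\,\frac R2
\int_{m^2/\omega_1}^\infty d\ell_1\int_{m^2/\omega_2}^\infty d\ell_2
\left(\frac1{\ell_1\ell^2}+\frac1{\ell_2\ell^2}\right).
\end{equation}
The integral is ultraviolet finite and elementary:
\begin{equation}\label{master}
m^2\int_{m^2/a}^\infty d\ell_1\int_{m^2/b}^\infty
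\frac{d\ell_2}{\ell_1(\ell_1+\ell_2)^2}=b\,\ln\frac{a+b}{b}.
\end{equation}
Thus Eq.~(\ref{preL}) is of order $\lambda$, and all further terms of the expansion
are $O(\lambda^2)$.

Renormalization does not alter the linear term. The field, mass and coupling
counterterms multiply lower-order graphs, which vanish in the corner. The one-loop
operator counterterm acts on pairs of quarks, and vanishes linearly when it takes a
quark from finite to small plus momentum \cite{BBG,LB}. The one-loop amplitude does
the same, since the factor $1/\omega_i$ in Eq.~(\ref{ps}) comes with two
denominators of order $\ell_i$. To reach the corner each of these two steps must
slow down one quark, so their product is $O(\lambda^2)$. The two-loop counterterm
cancels the remaining poles and is then $O(\lambda^2)$ as well.

At order $\alpha_s^2$, for $\omega\to0$ at fixed $\omega_1/\omega_2$, we arrive at
\begin{equation}\label{tailL}
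\psi(\omega_1,\omega_2)=\left(\frac{\alpha_s}{3\pi}\right)^2R
\left[\omega_1\ln\frac{\omega}{\omega_1}+\omega_2\ln\frac{\omega}{\omega_2}\right]
+O(\omega^2).
\end{equation}
The mass has dropped out of the coefficient. It only sets the range
$\omega\ll m^2/\Lambda$ in which the law holds, so the limits $\omega\to0$ and
$m\to0$ do not commute. Since the linear term is ultraviolet finite, it cannot be
inferred from the evolution kernel.

\subsubsection{the proton}

We repeat the argument with $n\leftrightarrow\nb$, for the complex conjugate of
Eq.~(\ref{defN}). The third quark takes the place of the heavy quark. Its
denominators have the form (\ref{den}) in the variables $k_i^+$, and its last
projected propagator again removes the arcs. The two slow quarks are on shell, with
minus momenta $x_iP$ and plus momenta $\omega_i>m^2/(x_iP)$.

By boost invariance, the limit $x_{1,2}\to0$ is the limit in which these quarks are
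soft and the three external quarks are collinear. The tree amplitude is then
Eq.~(\ref{amp}) itself, with $\Gamma h_v$ removed. Averaging over the external state
turns $a_i$ into $I_i$, and the azimuthal integrals again leave $m^2$.

Equation (\ref{flip}) sends $(B_1,B_2)$ to $-2(B_2,B_1)$, so $\Phi$ is multiplied by
$-2$. It also shows that the external spin-down quark comes from the spin-up field
of the operator, so $I_1$ is accompanied by $1/\omega_2$. Including a factor $P^2$
from the change of variables $k_i^-\to x_i$, we have
\begin{equation}\label{preN}
\Phi\simeq\frac{32}{9}\,\frac{g^4m^2}{(16\pi^2)^2P}
\int_{m^2/x_1P}^\infty d\omega_1\int_{m^2/x_2P}^\infty d\omega_2
\left(\frac{I_1}{\omega_2\omega^2}+\frac{I_2}{\omega_1\omega^2}\right).
\end{equation}
The counterterms are treated as before, and Eq.~(\ref{master}) gives
\begin{equation}\label{tailN}
\Phi(x_1,x_2,x_3)=2\left(\frac{\alpha_s}{3\pi}\right)^2
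\left[I_1\,x_1\ln\frac x{x_1}+I_2\,x_2\ln\frac x{x_2}\right]+O(x^2).
\end{equation}
The linear behavior seen in one diagram in Ref.~\cite{Kivel} thus survives in the
sum of all diagrams.

\subsection{The end-point logarithm}\label{sec23}

\subsubsection{divergence and subtraction}

Let $R_\delta$ and $I_{\delta'}$ be the moments (\ref{mom}) restricted to
$\omega>\delta$ and $x>\delta'$. Insert Eqs.~(\ref{tailL}) and (\ref{tailN}), put
$\omega_1=u\omega$ or $x_1=ux$, and use $-\int_0^1du\,\ln u/(1-u)=\pi^2/6$. For small
cutoffs,
\begin{equation}\label{kappa}
\frac{dR_\delta}{d\ln\delta}=-\kappa R,\qquad
\frac{dI_{\delta'}}{d\ln\delta'}=-\kappa I,\qquad
\kappa=\left(\frac{\alpha_s}{3\pi}\right)^2\frac{\pi^2}{3}=\frac{\alpha_s^2}{27}.
\end{equation}
Both convolutions in Eq.~(\ref{LO}) therefore diverge at order $\alpha_s^4$. Loop
corrections to the kernel cannot cancel the integrand in these corners, because at
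this order they multiply DAs that vanish there. Dimensional regularization does not
help either, since the powers of $\lambda$ are the same in any dimension.

The two divergences describe one configuration: two on-shell spectators with a
rapidity between those of the baryons. Indeed, after symmetrization in
$1\leftrightarrow2$, Eqs.~(\ref{preL}) and (\ref{preN}) give the same contribution
to the product $RI$,
\begin{equation}\label{W}
dW=\left(\frac{\alpha_s}{3\pi}\right)^2RI\;m^2\,
\frac{d^2\omega}{\omega_1\omega_2\omega}\,\frac{d^2\ell}{\ell_1\ell_2\ell}\;
\theta(\omega_1\ell_1-m^2)\,\theta(\omega_2\ell_2-m^2),
\end{equation}
where $\ell_i=x_iP$ on the proton side. Let $dF_s$ and $dF_c$ be the integrands with
the two-loop $\Lambda_b$ DA and the two-loop proton DA. They approximate the
amplitude when the pair is soft and collinear, respectively, and $dW$ is their common
limit. The combination that counts every rapidity once is $dF_s+dF_c-dW$.

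We rearrange it with cutoffs, as is done for other end-point divergences \cite{LN}:
\begin{equation}
[dF_s-\theta(\delta-\omega)dW]+[dF_c-\theta(\delta'P-\ell)dW]
+[\theta(\delta-\omega)-\theta(\ell-\delta'P)]\,dW .
\end{equation}
For small cutoffs the first two brackets give the cut moments. In the third, put
$\omega_1=u\omega$, $\ell_1=r\ell$ and $M^2=\omega\ell$, and write $\bar u=1-u$,
$\bar r=1-r$. Then
\begin{equation}\label{W2}
dW=\left(\frac{\alpha_s}{3\pi}\right)^2RI\;\frac{du\,dr}{u\bar u\,r\bar r}\,
\frac{m^2dM^2}{M^4}\,\frac{d\omega}{\omega},\qquad
M^2>\frac{m^2}{\chi},\quad\chi=\min(ur,\bar u\bar r).
\end{equation}
The $\omega$ integral gives $\ln(\delta\delta'P/M^2)$. The $M^2$ integral turns this
into $\chi[\ln(\delta\delta'P/m^2)-1+\ln\chi]$. The regions $u+r<1$ and $u+r>1$
contribute equally, and
\begin{eqnarray}
\int\frac{du\,dr}{u\bar u\,r\bar r}\,\chi&=&-2\int_0^1du\,\frac{\ln u}{\bar u}=\frac{\pi^2}3,
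\nonumber\\
\int\frac{du\,dr}{u\bar u\,r\bar r}\,\chi\ln\chi&=&-4\int_0^1du\,\frac{\ln^2u}{\bar u}=-8\zeta(3).
\end{eqnarray}
Equation (\ref{LO}) must therefore be replaced by
\begin{equation}\label{sub}
\xi(E)=\frac{2\pi^2\alpha_s^2}{27}\,\frac{f_Nf_\Lambda}{E^2}\,R_\delta I_{\delta'}
\left\{1+\frac{\alpha_s^2}{27}\left[\ln\frac{2E\delta\delta'}{m^2}-1-\frac{24\zeta(3)}{\pi^2}\right]\right\}
+\cdots .
\end{equation}
The dots stand for the one- and two-loop corrections to the kernel, which we do not
calculate. By Eq.~(\ref{kappa}) the cutoffs cancel at this order. The remaining
$\ln E$ measures the rapidity interval between the baryons, and is not generated by
the evolution of the DAs.

\subsubsection{beyond a constant quark mass}

One may ask whether $\kappa$ could vanish for a momentum-dependent mass, such as the
one generated by spontaneous chiral symmetry breaking. This can be answered in the
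model in which the two spectators still propagate independently. Replace the scalar
part $m/(k^2-m^2)$ of each propagator by
$\int d\sigma(t)\sqrt t/(k^2-t)$. Here $\sigma$ is any finite real measure on $t>0$,
not necessarily positive. The $\slashed k$ part again drops out in the azimuthal
integrals.

For squared masses $t_1$ and $t_2$, the $M^2$ integral in Eq.~(\ref{W2}) gives
\begin{equation}
\min\left(ur\,e^{-y/2},\,\bar u\bar r\,e^{y/2}\right)
=\frac{e^{-|a+b-y|/2}}{4\cosh(a/2)\cosh(b/2)},
\end{equation}
where $e^y=t_1/t_2$, $e^a=u/\bar u$ and $e^b=r/\bar r$. The remaining measure is
$da\,db$, so the result is a convolution in $y$. The Fourier transforms of
$1/[2\cosh(a/2)]$ and $e^{-|y|/2}$ are $\pi/\cosh\pi\nu$ and $1/(\nu^2+\frac14)$.
Hence
\begin{equation}\label{pos}
\kappa=\frac{\alpha_s^2}{18\pi}\int_{-\infty}^\infty
\frac{d\nu}{(\nu^2+\frac14)\cosh^2\pi\nu}\left|\int d\sigma(t)\,t^{i\nu}\right|^2 .
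\end{equation}
This is strictly positive unless $\sigma=0$. Within this class of models the
divergence is absent only if the propagator conserves chirality.

\subsection{LCSR at leading power}\label{sec24}

We return to the correlation function (\ref{corr}), with the proton state of
Sec.~\ref{sec22}. Its spectral density is a sum of
$\langle p|\bar u\Gamma h_v|X\rangle\langle X|\bar\eta|0\rangle$ over states $X$ of
residual energy $s$. For fixed $s$ and large $E$, none of the three energetic quarks
can be present in $X$. All three must then be connected to the weak vertex, and the
first factor is at least of order $g^4$. At this order $X$ consists of the static
quark and a free $ud$ pair. The pair has $m^2/2s<\omega_i<2s$, so Eq.~(\ref{amp})
holds uniformly over its phase space.

We can therefore use Eq.~(\ref{LO}), with $f_\Lambda\psi$ replaced by the spectral
density of the correlator of $\bar\eta$ and the operator (\ref{defL}). By
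Eq.~(\ref{ps}) this density is
\begin{equation}\label{two}
\frac{6}{(16\pi^2)^2}\int_{\ell_i>m^2/\omega_i}d^2\ell\;
\delta\!\left(s-\frac{\omega+\ell}2\right)
\left\langle{\rm Tr}\left[\slashed n(\slashed k_2+m)\slashed z(\slashed k_1+m)\right]\right\rangle ,
\end{equation}
where $6$ is the color factor and the brackets denote the azimuthal average. The
trace is
$4[\omega_1z\cdot k_2+\omega_2z\cdot k_1-z^+(k_1\cdot k_2-m^2)]$, and its average is
$4(z^-\omega_1\omega_2+z^+m^2)$. The $\ell$ integral gives
\begin{equation}
D=2\max\left\{0,\;2s-\sum_{i=1}^2\left(\omega_i+\frac{m^2}{\omega_i}\right)\right\}.
\end{equation}
As a check, for $z=n$ and $m=0$ the integral of Eq.~(\ref{two}) over $\omega_i$ is
$s^5/(10\pi^4)$, the two-point density of Ref.~\cite{HW}. Inserting
Eq.~(\ref{two}) into $R$, we find
\begin{equation}\label{rho2}
\rho(s)=\frac{\alpha_s^2f_NI}{144\pi^2E^2}
\left[z^-\int\frac{d^2\omega}{\omega}\,D
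+z^+\int\frac{m^2\,d^2\omega}{\omega_1\omega_2\,\omega}\,D\right].
\end{equation}

The two integrals are equal for every $m>0$. The substitution
$\omega_i\to m^2/\omega_i$ leaves $D$ and $d^2\omega/(\omega_1\omega_2)$ unchanged,
and turns $m^2/\omega$ into $\omega_1\omega_2/\omega$. Thus $\rho$ is proportional to
$z^++z^-=2z\cdot v$, and $z$ cancels from Eq.~(\ref{borel}). For $s\gg m$ the first
integral is $2\int_0^{2s}d\omega\,(2s-\omega)=4s^2$. The leading-power sum rule, for
$s_0,\tau\gg m$, is then
\begin{equation}\label{SR}
f_\Lambda\,\xi(E)\,e^{-\bar\Lambda/\tau}
=\frac{\alpha_s^2\,f_N\,I}{18\pi^2E^2}\int_0^{s_0}ds\,s^2e^{-s/\tau}.
\end{equation}

The two terms of Eq.~(\ref{rho2}) play different roles in the light-cone expansion.
The $z^-$ term comes from $\omega\sim s$ and is insensitive to $m$. It belongs to the
two-loop coefficient function. The $z^+$ term comes from $\omega\sim m^2/s$ and
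belongs to the proton DA. To verify this, insert the end-point law (\ref{tailN}) into
the tree-level density (\ref{rho0}). With $-\int_0^1du\,u\ln u=1/4$ one gets
\begin{equation}
\rho_0(s)\to\frac{z^+}{2}\,\frac{\alpha_s^2f_NI}{18\pi^2}\,\frac{s^2}{E^2},
\end{equation}
which is exactly the $z^+$ term of Eq.~(\ref{rho2}) for $s\gg m$.

The tree-level soft term is thus of leading power once the DA has its
two-loop end-point behavior. For the usual choice $z\cdot q=0$, with $q=m_bv-p$, it
supplies the fraction $z^+/(2z\cdot v)=m_b/2E$ of Eq.~(\ref{SR}). At $q^2=0$ this is
the whole result. A calculation with polynomial DAs and massless coefficient
functions would miss it even at two loops, and would give a leading term that
depends on $z$.

The sum rules with $\Lambda_b$ DAs also acquire a $1/E^2$ term at this order, and no
quark mass is needed to see it. Interpolate the proton by the local twist-3 current
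whose coupling is $f_N$, and consider the cut through three free collinear quarks.
At fixed invariant mass their transverse phase space is proportional to
$x_1x_2x_3$. They therefore enter Eq.~(\ref{LO}) as a proton with
$\varphi=120x_1x_2x_3$, for which $I=90$ by Eq.~(\ref{Ival}) below. If $f_N^2$ is
taken from the perturbative two-point sum rule with the same threshold and Borel
parameter, this cut contributes
\begin{equation}\label{SR2}
\Delta\xi(E)=\frac{20\pi^2\alpha_s^2}{3}\,\frac{f_Nf_\Lambda R}{E^2}.
\end{equation}
The $1/E^3$ law found through order $\alpha_s$ in Ref.~\cite{ZH} thus does not
extend to the next order.

\section{Numerical analysis}\label{sec3}

The following estimates are meant only to show the size of the effects. For the
parameterization of Refs.~\cite{HW,BFMS},
\begin{equation}
\varphi=120x_1x_2x_3\left[1+\tilde\phi_3^-(x_1-x_2)+\tilde\phi_3^+(1-3x_3)\right],
\end{equation}
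one has
\begin{equation}
\Phi=120x_1x_2x_3\left[3+\tilde\phi_3^-(2x_3+x_2-3x_1)+3\tilde\phi_3^+(1-2x_2-x_3)\right].
\end{equation}
The integrals of $1,x_1,x_2,x_3$ with the weight $x_3/x-x_3/(1-x_2)$ are
$\frac14,\frac1{36},0,\frac29$. Therefore
\begin{equation}\label{Ival}
I=90+\frac{130}{3}\,\tilde\phi_3^-+10\,\tilde\phi_3^+ .
\end{equation}
This is $90$ for the asymptotic DA and about $270$ for the QCD sum rule parameters
used in Ref.~\cite{HW}.

Take the asymptotic DA and $q^2=0$, so that $E\simeq2.9$~GeV. The density
(\ref{rho0}) is then $60f_N(z\cdot v)\,x^3(1-x)$ with $x=s/E$. The ratio of the new
term (\ref{SR}) to this conventional twist-3 term is
\begin{equation}
\frac{\alpha_s^2}{12\pi^2}\,\frac{E\,J_2}{J_3-J_4/E},\qquad
J_k=\int_0^{s_0}ds\,s^ke^{-s/\tau}.
\end{equation}
The values $s_0=1.7$~GeV and $\tau=1$~GeV of Ref.~\cite{HW} give
$J_{2,3,4}=0.486,\,0.559,\,0.711$ in powers of GeV. The ratio is $0.038\,\alpha_s^2$,
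which is positive and about $1\%$ for $\alpha_s=0.5$. The coefficient $\kappa$ is of
the same size.

The term (\ref{SR2}) can be larger. The model
$\psi=\omega_1\omega_2e^{-\omega/\omega_0}/\omega_0^4$ has $R=1/\omega_0^3$. With
$f_N=5.3\times10^{-3}$~GeV$^2$ \cite{BFMS}, $f_\Lambda=0.030$~GeV$^3$ \cite{BBG} and
$\alpha_s=0.4$, it gives $\Delta\xi=0.007$ for $\omega_0=0.3$~GeV and $0.025$ for
$\omega_0=0.2$~GeV. For comparison, Ref.~\cite{KKMW} finds $f_1(0)\simeq0.14$. Since
$2E\omega$ is not large at the physical $b$ mass, power corrections to this estimate
may be substantial.

\section{Semileptonic decay distribution}\label{sec4}

For massless leptons and $f_1=g_1=\xi$, the large-recoil distribution in the
heavy-quark limit is
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{ub}|^2}{96\pi^3m_b^3}
(m_b^2-q^2)^2(m_b^2+2q^2)\,\xi^2(E),\qquad E=\frac{m_b^2-q^2}{2m_b}.
\end{equation}
The sum rule (\ref{SR}) has the form $\xi=c/E^2$, where $c$ is constant at this
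order. Hence
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{ub}|^2\,m_b\,c^2}{6\pi^3}\,
\frac{m_b^2+2q^2}{(m_b^2-q^2)^2}.
\end{equation}
At $q^2=0$ this scales as $1/m_b$, whereas the earlier sum rules give $1/m_b^3$. The
LCSR now has the same power and $q^2$ dependence as the hard-scattering result
(\ref{LO}). By the estimates of Sec.~\ref{sec3}, the physical decay is far from this
limit and is still dominated by the $1/E^3$ term.

\section{Conclusion}\label{sec5}

We have calculated the end-point behavior of the $\Lambda_b$ and proton DAs at order
$\alpha_s^2$, including all graphs. For any nonzero light-quark mass both vanish
linearly, and the coefficients are given by the same moments that determine the hard
amplitude. The leading-power factorization of the $\Lambda_b\to p$ form factor is
therefore not free of end-point divergences. The divergence has the state-independent
coefficient $\alpha_s^2/27$ and is removed by Eq.~(\ref{sub}). The heavy-quark limit
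of the LCSR is Eq.~(\ref{SR}), in which an end-point term and a two-loop coefficient
function combine into a result independent of the auxiliary vector.

These are fixed-order results of perturbation theory with massive quarks. That is
enough to rule out an all-order factorization with convergent convolutions and
arbitrary long-distance dynamics. It does not determine the end-point coefficient of
a confined baryon, for which Eq.~(\ref{pos}) is only a model statement. We have not
resummed Sudakov logarithms, which can modify the end-point exponents. Nor have we
shown that the loop corrections to the kernel are free of further divergences.
Finally, the new terms change the power counting but are too small to reduce the
present uncertainty of the decay width.

\appendix
\section*{Appendix: The two-gluon exchange amplitude}

The incoming soft momenta are $k_1,k_2$ and the outgoing momenta are $p_1,p_2,p_3$.
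Masses, transverse momenta and all components of $k_i$ are $O(\Lambda)$. We use the
gauge $\nb\cdot A=0$, in which the gluon propagator is $id^{\mu\nu}(l)/l^2$ with
\begin{equation}
d^{\mu\nu}(l)=-g_\perp^{\mu\nu}
+\frac{l_\perp^\mu\nb^\nu+\nb^\mu l_\perp^\nu+l^+\nb^\mu\nb^\nu}{l^-}.
\end{equation}
Between color singlets the three-gluon vertex gives zero. Every other tree has two
gluons and the color factor $(-2/3)^2=4/9$. The factors of $i$ and $g$ multiply to
$g^4$.

Every internal line has minus momentum $O(P)$. Light-quark and gluon denominators
are therefore $O(P\Lambda)$, and heavy-quark denominators are $O(P)$. A gluon with
$\nb$ at either end costs a factor $\Lambda/P$. A quark numerator is
$l^-\slashed n/2+O(\Lambda)$. Its large term survives only if a factor
$\slashed{\nb}$ stands between it and the outgoing spinor, because $\slashed n$
anticommutes with $\gamma_\perp$ and $\bar u_i\slashed n$ is of relative order
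$\Lambda/P$. The heavy quark couples only to $\nb$, so graphs with a gluon on the
heavy line are at most $O(P^{-4})$, apart from spinors. The other graphs have four
denominators $O(P\Lambda)$. Their numerators are $O(\Lambda^2)$, except in two cases
where they are $O(P\Lambda)$.

(a) A transverse gluon connects the spectators. Afterwards spectator 2 exchanges a
gluon with the active quark through the $\nb^\mu\nb^\nu$ term. Using
$\bar u_i\slashed{\nb}\slashed n=4\bar u_i$, the four lines contribute as follows:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}\hline
line & denominator & numerator\\ \hline
gluon $p_1-k_1$ & $-x_1P\omega_1$ & $-g_\perp^{\mu\nu}$\\
quark $k_1+k_2-p_1$ & $-x_1P\omega$ & $-2x_1P$\\
gluon $p_1+p_2-k_1-k_2$ & $-xP\omega$ & $-\omega/(xP)$\\
quark $p-k_1-k_2$ & $-P\omega$ & $2P$\\ \hline
\end{tabular}
\end{center}
Let $S$ be the product of spinors in Eq.~(\ref{amp}). Adding the graph with
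$1\leftrightarrow2$, we get
\begin{equation}\label{Aa}
A_a=-\frac{16g^4}{9P^3}\sum_{i=1}^2\frac{S}{x_ix^2\,\omega_i\omega^2}.
\end{equation}

(b) Both gluons are transverse and attach to the active quark. Let the gluon from
spectator 1 attach last. The denominators are $-x_1P\omega_1$, $-x_2P\omega_2$,
$-(1-x_2)P\omega_1$ and $-P\omega$. With
$e_i^\mu=\bar u_i\gamma_\perp^\mu\Pi q_i$, the numerator is
\begin{equation}
\bar u_3\,\slashed e_1\left(-\frac{\omega_1\slashed{\nb}}2\right)\slashed e_2\,
\frac{P\slashed n}2\,\Gamma h_v
=P\omega_1\;\bar u_3\,\slashed e_1\slashed e_2\,\Gamma h_v .
\end{equation}
Each transverse vertex flips the spin. A gluon cannot raise the spins of both quarks
2 and 3, so $\bar u_3\slashed e_2=0$. The graph with the opposite ordering therefore
vanishes, and $\bar u_3\slashed e_1\slashed e_2=2e_1\cdot e_2\,\bar u_3$. This gives
\begin{equation}
A_b=\frac{8g^4}{9P^3}\,\frac{S}{x_1x_2(1-x_2)\,\omega_1\omega_2\omega}.
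\end{equation}
Since $1/(\omega_1\omega_2\omega)=\sum_i1/(\omega_i\omega^2)$, the sum $A_a+A_b$ is
Eq.~(\ref{amp}).

Finally, replace the active quark by a Wilson line along $n$, and let $P$ denote the
size of the outgoing minus momenta $\ell_i$. Each attachment to this line contains
$n_\mu d^{\mu\nu}=2(l^+\nb^\nu+l_\perp^\nu)/l^-=O(\Lambda/P)$, divided by a plus
momentum. Graphs with two attachments are then $O(P^{-4})$. With one attachment only
the ordering (a) reaches $O(P^{-3})$. Its eikonal factor $-2/\omega$ equals the
factor in the last row of the table. The amplitude is thus Eq.~(\ref{Aa}) with
$x_iP\to\ell_i$, as used in Eq.~(\ref{preL}).

\end{document}
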